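\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainthm}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\dim}{\operatorname{\mathsf{dim}}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
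\newcommand{\PG}{\mathrm{PG}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mc}{\widetilde{\mathfrak{M}}_c}
\newcommand{\Ms}{\widetilde{\mathfrak{M}}_s}

\begin{document}

\title[Primitive groups without chain conditions]{Pseudofinite primitive permutation groups without chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pseudofinite definably primitive permutation groups on a one-dimensional set in an arbitrary theory with an additive integer-valued dimension. This removes all the chain and minimality conditions from a theorem of Zou, and excludes field automorphisms from its conclusion. The classification is the first case of a structure theorem for actions on sets of any dimension $n\geq1$, which gives the sharp bound $n^2+2n$ for the dimension of the group. Infinite sets of dimension $0$ are allowed throughout.
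\end{abstract}

\maketitle

\section{Introduction}

An infinite permutation group $(G,X)$, viewed as a two-sorted structure, is \textsl{pseudofinite} if it is elementarily equivalent to an ultraproduct of finite permutation groups. It is \textsl{definably primitive} if it is transitive and the only definable $G$-invariant equivalence relations on $X$ are the two trivial ones. We write $G_x$ for the stabilizer of $x\in X$.

Hrushovski \cite{Hr} showed that a stable group acting faithfully and transitively on a strongly minimal set is essentially an abelian group, the affine group of a field, or $\PSL_2$ of a field. Elwes, Jaligot, Macpherson and Ryten \cite{EJMR} found the pseudofinite counterpart of this trichotomy in supersimple theories of finite rank. Zou \cite{Zou} extended their result to the following setting, which comes from Wagner's paper \cite{Wa}.

\begin{definition}
An \textsl{integer-valued dimension} on a theory is a map $\dim$ from the non-empty interpretable sets of a monster model to $\N$ with these properties.
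\begin{enumerate}
\item It is invariant under automorphisms, and finite sets have dimension $0$.
\item $\dim(Y\cup Z)=\max\{\dim Y,\dim Z\}$.
\item If all fibres of an interpretable surjection $Y\to Z$ have dimension at least $r$, then $\dim Y\geq\dim Z+r$.
\end{enumerate}
Let $\dim(a/C)$ be the least dimension of a formula in $\mathrm{tp}(a/C)$. The dimension is \textsl{additive} if $\dim(a,b/C)=\dim(a/b,C)+\dim(b/C)$ for all (possibly imaginary) tuples $a,b$ and sets $C$.
\end{definition}

The dimension is called \textsl{fine} if all sets of dimension $0$ are finite. A fine additive dimension forces a chain condition, up to finite index, on uniformly definable subgroups (see \cite{KW}). Zou does not assume fineness, and imposes three conditions instead. The \textsl{$\Mc$-condition} asks for some $d$ such that no descending chain of $d$ steps of centralizers has all its indices greater than $d$. The \textsl{$\Ms$-condition} asks the same of pointwise stabilizers of subsets of $X$. The \textsl{(EX)-condition} says that no definable equivalence relation on $X$ has infinitely many classes of dimension $1$.

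\begin{fact}\label{fact-zou}(\cite[Main Theorem]{Zou})
Let $(G,X)$ be a pseudofinite definably primitive permutation group with an additive integer-valued dimension. Assume $\dim X=1$ and that $G$ satisfies $\Mc$.
\begin{enumerate}
\item If $\dim G=1$, then $G$ has a definable regular abelian normal subgroup.
\item If $\dim G=2$ and all definable sections of $G$ satisfy $\Mc$, then some definable normal subgroup of dimension $2$ acts as $F^+\rtimes D$ on an interpretable pseudofinite field $F$, where $D\leq F^\times$.
\item If $\dim G\geq3$, all definable sections satisfy $\Mc$, and $\Ms$ and (EX) hold, then $\dim G=3$ and $\PSL_2(F)\leq G\leq\PGaL_2(F)$ acts on $\PG_1(F)$, for an interpretable pseudofinite field $F$.
\end{enumerate}
\end{fact}

For sets of larger dimension, Karhum\"aki and Ramsey \cite{KR} treated supersimple theories of finite rank, using the classification of Liebeck, Macpherson and Tent \cite{LMT}. If $SU(X)=n$, they obtain $SU(G)\leq n^3+2n$ when $G$ has a non-trivial soluble radical, and $SU(G)\leq8n^2+2n$ otherwise.

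We show that none of the three conditions in Fact \ref{fact-zou} is needed, and that field automorphisms never occur.

\begin{mainthm}\label{main}
Let $(G,X)$ be a pseudofinite definably primitive permutation group, interpretable in a theory with an additive integer-valued dimension. If $\dim X=1$, then one of the following holds.
\begin{enumerate}
\item $\dim G=1$, and $G$ has a definable abelian normal subgroup acting regularly on $X$.
\item $\dim G=2$, and $(G,X)$ is definably isomorphic to $(F^+\rtimes D,F^+)$, where $F$ is an interpretable pseudofinite field, $D\leq F^\times$ is definable, and $\dim F=\dim D=1$.
\item $\dim G=3$, and $(G,X)$ is definably isomorphic to $(\PSL_2(F),\PG_1(F))$ or to $(\PGL_2(F),\PG_1(F))$, where $F$ is an interpretable pseudofinite field of dimension $1$.
\end{enumerate}
\end{mainthm}

The restriction on $\dim X$ can be lifted as well. For non-empty sets $Y=\prod Y_i/\mathcal U$ and $Z=\prod Z_i/\mathcal U$, with the $Y_i,Z_i$ finite and $Z$ infinite, let $\delta_Z(Y)=\lim_{\mathcal U}\log|Y_i|/\log|Z_i|$ be the \textsl{coarse dimension} of $Y$ normalised by $Z$.

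\begin{theorem}\label{general}
Let $(G,X)$ be a pseudofinite definably primitive permutation group, interpretable in a theory with an additive integer-valued dimension, and let $\dim X=n\geq1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $G=V\rtimes G_x$ with $V$ definable, abelian and regular, and $\dim G_x=0$.
\item[(b)] $G=V\rtimes G_x$ with $V$ as in \textup{(a)}, and $\dim G_x>0$. The group $V$ is definably a finite-dimensional vector space over an interpretable pseudofinite field $F$, and a definable normal subgroup of finite index in $G_x$ acts $F$-linearly.
\item[(c)] $G$ has a definable normal subgroup $T_1\times\cdots\times T_k$ of finite index, where the $T_j$ are definably isomorphic to one simple group of Lie type over an interpretable pseudofinite field $F$.
\end{enumerate}
In all cases $\dim G\leq n^2+2n$. Equality holds if and only if, up to definable isomorphism, $X=\PG_n(F)$ and $\PSL_{n+1}(F)\leq G\leq\PGL_{n+1}(F)$ with $\dim F=1$.

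In cases \textup{(b)} and \textup{(c)} the dimension is determined by counting: if $(G,X)$ is an ultraproduct of finite permutation groups, then $\dim Y=n\cdot\delta_X(Y)$ for every non-empty $Y\subseteq G^l\times X^{m}$ definable in $(G,X)$.
\end{theorem}

Suppose that $(G,X)$ is supersimple, with $SU(X)=\omega^\alpha n+\beta$ and $SU(G)=\omega^\alpha m+\gamma$, where $\beta,\gamma<\omega^\alpha$ and $n\geq1$. The coefficient of $\omega^\alpha$ is then an additive integer-valued dimension \cite{Wa,Zou}. This gives the optimal form of the bounds in \cite{KR}, also in infinite rank.

\begin{corollary}
If such a group $(G,X)$ is pseudofinite and definably primitive, then $m\leq n^2+2n$. Equality holds only for the projective groups of Theorem \ref{general}.
\end{corollary}

\begin{remark}
The bound is attained for every $n$ over a pure pseudofinite field. For examples beyond Fact \ref{fact-zou}, recall from \cite{Zou2} that in suitable ultraproducts $(F,\sigma)$ of difference fields $(\F_{p^k},x\mapsto x^p)$, with $p,k\to\infty$, the coarse dimension $\delta_F$ is definable and integer-valued, hence additive. There the subgroup $(\sigma-1)F$ has dimension $1$ and infinite index, so (EX) fails for $\PSL_2(F)$ acting on $\PG_1(F)$. The group $D=\{\sigma(y)/y:y\neq0\}$ shows that $D$ can have infinite index in part (2) of the Main Theorem.
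\end{remark}

\begin{remark}
Our proofs use the classification of finite simple groups, even in dimensions $1$ and $2$, where \cite{Zou} avoids it. As in \cite{Zou}, the dimension does not take the value $\infty$. We make no claim about the structure of $G_x$ in case (a).
\end{remark}

The arguments of \cite{Zou} and \cite{KR} produce normal subgroups by Schlichting's Theorem, which is not available here. We use instead that a set of finite dimension cannot contain many independent copies of a set of positive dimension, and we find such copies by arguments on finite groups.

Section \ref{sec-groups} develops this method and applies it to non-abelian minimal normal subgroups. Section \ref{sec-fields} concerns fields. Section \ref{sec-modules} contains the main step, the linearisation of irreducible modules in Theorem \ref{thm-linear}. Sections \ref{sec-affine} and \ref{sec-nonaffine} treat the affine and the non-affine groups, and together prove the two theorems above.

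\section{Pseudofinite Groups with a Dimension}\label{sec-groups}

By the Keisler--Shelah Theorem we may pass to an ultrapower and assume that $(G,X)$ is an ultraproduct of finite permutation groups. After a further ultrapower, the ambient model realises all types over finite sets. This is harmless, since our conclusions assert the existence of parameters defining certain subgroups, fields and isomorphisms, and since ultrapowers do not change $\delta_X$. From now on \textsl{definable} means interpretable with parameters in $(G,X)$. Sections \ref{sec-groups}--\ref{sec-modules} apply equally to any other pseudofinite structure.

An \textsl{internal} set is an ultraproduct of sets in the finite factors. All subsets, subgroups and modules below are internal, and notions such as generated, cyclic, simple, minimal normal, irreducible and $|Y|$ are read in the factors. The word \textsl{finite}, applied to an internal object, keeps its ordinary meaning. A \textsl{component} is a subnormal quasisimple subgroup. An infinite quasisimple group is \textsl{of fixed Lie type} if almost all its factors have the same Lie type and rank; its centre is then finite. A \textsl{base} for an action is a set with trivial pointwise stabilizer.

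\begin{definition}
A definable set is \textsl{broad} if it has positive dimension, and \textsl{thin} otherwise. A definable subgroup $D\leq H$ is \textsl{wide} if $\dim D=\dim H$.
\end{definition}

Every non-empty $C$-definable set $Y$ contains some $a$ with $\dim(a/C)=\dim Y$. By additivity, a definable map $Y\to Z$ with all fibres of dimension at most $r$ therefore gives $\dim Y\leq\dim Z+r$. Hence dimensions add on products, and $\dim H=\dim D+\dim H/D$ for definable $D\leq H$. A wide subgroup meets every definable subgroup $E$ in a wide subgroup of $E$. So finite intersections of wide subgroups are wide, and a wide subgroup of $H$ has orbits of the same dimensions as $H$.

If $N\leq H$ is generated by finitely many elements and finitely many $H$-classes, then $C_H(N)$ is definable. If moreover $N$ is abelian and normal, it lies in the definable abelian normal subgroup $Z(C_H(N))$.

We collect the results on finite groups that we need. We also use that finite simple groups are $2$-generated and have soluble outer automorphism groups, and Scott's lemma that a subdirect product of non-abelian simple groups is a direct product of diagonal subgroups.

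\begin{fact}\label{fact-finite}
All groups in this statement are finite.
\begin{enumerate}
\item A transitive group $P$ of degree $m>1$ has a colouring of the points, with at most $48|P|^{1/m}$ colours, that only the identity preserves \cite[Theorem 1.2]{DHM}.
\item A primitive group of degree $m$ not containing $\Alt(m)$ has order at most $4^m$ \cite{PS}.
\item An irreducible group $P\leq\GL(U)$ has a base of size at most $2\log|P|/\log|U|+25$ (apply \cite[Theorem 1.1]{HLM} to $U\rtimes P$).
\item A soluble completely reducible linear group has a base of size at most $3$ \cite{Se}.
\item One formula defines, with a suitable parameter, every component and every non-abelian minimal normal subgroup of every group \cite{Wi}.
\item Every element of a quasisimple group is a product of two commutators \cite{LOST}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact-lie}
Let $L$ range over the finite quasisimple groups of a given Lie type and rank.
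\begin{enumerate}
\item There is $c$ such that $L$ is generated by $c$ conjugates of any non-central element \cite{GS}, and every proper subgroup of $L$ has index at least $|L|^{1/c}$ \cite[\S\S5.2--5.3]{KL}.
\item For every $c$ there is $d$ such that each irreducible $\F_p[L]$-module $U$ with $|U|\leq|L|^c$ has dimension at most $d$ over $\End_L(U)$.
\end{enumerate}
\end{fact}

To see (2), let $L$ be defined over $\F_q$, and let $U$ be non-trivial of dimension $u$ over $\End_L(U)=\F_{p^f}$. Then $p^{fu}\leq q^{c'}$ for a constant $c'$. If $p\nmid q$, the Landazuri--Seitz bound \cite[Theorem 5.3.9]{KL} shows that $u$ grows at least linearly in $q$, so $q$ is bounded. If $q=p^e$, Steinberg's tensor product theorem gives $u\geq2^{e/f}$ \cite[5.4.6--5.4.7]{KL}, whence $u\leq c'\log_2u$.

\begin{fact}\label{fact-product}
For every $k$ there is $c$ such that each finite alternating or classical simple group of degree or dimension at least $c$ is a product of $c$ conjugates of a quasisimple subgroup which has $k$ pairwise commuting conjugates.
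\end{fact}

Indeed, by \cite{Ni} a classical group of rank $m$ not of type $A$ is a product of $200$ conjugates of a central quotient of a group $\SL_m(q)$. So it suffices to write $\SL_m(q)$ and $\Alt(m)$ as bounded products of conjugates of their natural subgroups of degree $\lfloor m/k\rfloor$. The group $\SL_m(q)$ is a product of four unitriangular groups \cite{VSS}. If the basis is cut into $4k$ nearly equal intervals, each of these is a product of its boundedly many blocks, and each block involves at most two intervals. For $\Alt(m)$, iterate the identity $\Alt(A\cup B)=\Alt(A)\Alt(B)\Alt(A)$, valid for $|A\cap B|\geq|B\setminus A|+2$.

The next lemma is our source of independent copies.

\begin{lemma}\label{lem-colour}
Let $P$ act transitively on an infinite set $I$, and let $k\in\N$. Then $I$ has a finite partition into sets each of which has $k$ pairwise disjoint $P$-translates.
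\end{lemma}
\begin{proof}
Choose $g_0,\ldots,g_k\in P$ independently and uniformly at random. For a given $i\in I$, the points $g_si$ take fewer than $k$ values with probability at most $\binom{k+1}{2}(k/|I|)^2$. As $I$ is infinite, there is a choice such that for every $i$ the points $g_si$ are distinct for $s$ in some $k$-element set $S(i)$. Join distinct $i,j\in I$ if $g_si=g_tj$ for some $s,t$. This graph has finite maximum degree, so it has a proper colouring with finitely many colours. Partition $I$ according to the colour of $i$ and the set $S(i)$. If $J$ is a part and $S$ is its value of $S(i)$, the sets $g_sJ$ with $s\in S$ are pairwise disjoint.
\end{proof}

\begin{corollary}\label{cor-measure}
Let $P$ act transitively on $I$, and let $\mu$ be a non-zero $P$-invariant finitely additive $\N$-valued measure on the internal subsets of $I$. Then $I$ is finite and $|I|$ divides $\mu(I)$.
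\end{corollary}
\begin{proof}
A set with $\mu(I)+1$ disjoint translates has measure $0$. So $I$ is finite by Lemma \ref{lem-colour}, and all its points have the same measure.
\end{proof}

Boundedly many subsets do not suffice to distinguish the elements of an arbitrary transitive group. The next lemma shows that they do suffice together with boundedly many elements of small support. The analysis of alternating sections in a chain of block systems is in the spirit of \cite{DHM}.

\begin{lemma}\label{lem-support}
For every $k\geq2$ there is $c$ with the following property. For every finite transitive group $P\leq\Sym(I)$ there are $J_1,\ldots,J_c\subseteq I$ and $x_1,\ldots,x_c\in P$ such that
\begin{enumerate}
\item the support of each $x_s$ has $k$ pairwise disjoint $P$-translates;
\item only the identity of $P$ stabilizes every $J_s$ and commutes with every $x_s$.
\end{enumerate}
\end{lemma}
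\begin{proof}
Put $a=7k$. Take a maximal chain of block systems $\Sigma_0,\ldots,\Sigma_r$, from the singletons to $\{I\}$. Let $b_j$ be the size of the blocks of $\Sigma_j$, let $m_j=b_{j+1}/b_j$, and let $K_j$ be the kernel of $P$ on $\Sigma_j$. On the $m_j$ blocks of $\Sigma_j$ inside a block of $\Sigma_{j+1}$, the group $K_{j+1}$ induces a normal subgroup $Q_j$ of a primitive group. Call $j$ \textsl{giant} if $m_j\geq ab_j$ and $Q_j\geq\Alt(m_j)$. If $j$ is not giant, then $m_j<ab_j$, or $Q_j=1$, or $|Q_j|\leq4^{m_j}$ by Fact \ref{fact-finite}(2). In each case $|K_{j+1}/K_j|\leq(ab_j)^{|\Sigma_j|}$.

Let $l$ be least such that no $j\geq l$ is giant. Since $b_j/b_l\geq2^{j-l}$,
$$|P/K_l|^{1/|\Sigma_l|}\leq\prod_{j\geq l}(ab_j)^{b_l/b_j}\leq16a^2b_l^2.$$
By Fact \ref{fact-finite}(1), we can label the blocks of $\Sigma_l$ by triples in $[768a^2]\times[b_l]\times[b_l]$ so that only $K_l$ preserves the labels. Record the first coordinate by $768a^2$ unions of blocks. Record each of the other two by a set meeting every block in the prescribed number of points. The common stabilizer of these sets lies in $K=K_l$. If $l=0$ we are done.

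Otherwise $l-1$ is giant. Put $m=m_{l-1}$ and $b=b_{l-1}$, and call the members of $\Sigma_{l-1}$ cells. On the cells, the derived group of $K$ induces a subdirect product of copies of $\Alt(m)$. As $m\geq7$, all automorphisms of $\Alt(m)$ come from $\Sym(m)$. By Scott's lemma we can therefore number the cells of each block of $\Sigma_l$ by $[m]$ so that $K$ induces the diagonal copy of $\Alt(m)$, which acts in the same way in every block.

Let $Y\subseteq[m]$ have size $\lfloor m/k\rfloor\geq7b$, and let $J_Y$ be the union of the cells with number in $Y$. Then $J_Y$ has $k$ disjoint translates. The preimage $K_Y$ in $K$ of the diagonal $\Alt(Y)$ has orbits of size at most $b$ on $I\setminus J_Y$. So the group it induces there has no quotient $\Alt(Y)$. It follows that the elements of $K_Y$ supported in $J_Y$ map onto $\Alt(Y)$. Choose two of them which map to generators. Do this for at most $2k$ sets $Y$ which cover $[m]$, consecutive sets overlapping. The chosen elements $x_s$ satisfy (1), and they generate a group $\Gamma\leq K$ inducing the diagonal $\Alt(m)$.

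Every $\Gamma$-orbit in a block of $\Sigma_l$ meets every cell of that block, so the block contains at most $b\leq m$ orbits. Choose a set $J$ with one point in each $\Gamma$-orbit and at most one point in each cell. Suppose that $g\in K$ centralizes $\Gamma$ and stabilizes $J$. It fixes every cell, because $\Alt(m)$ has trivial centralizer in $\Sym(m)$. So it fixes $J$ pointwise, and hence fixes every $\Gamma$-orbit pointwise. Thus $g=1$.
\end{proof}

\begin{lemma}\label{lem-thin}
Let a definable group $H$ act transitively on an internal set $I$, with kernel $K$. Suppose that every subset of $I$ is stabilized by a wide subgroup of $H$, and that some wide subgroup $D$ meets $K$ trivially. Then $H$ is thin.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-support} to $H/K$ with $k=\dim H+2$, and lift the elements $x_s$ to $H$. Fix $s$, and let $J$ be the support of $x_s$ in $I$. Let $E$ be a wide subgroup stabilizing $J$, and let $Y=x_s^E$. All elements of $Y$ have support $J$. Choose $g_1,\ldots,g_k$ such that the translates $g_tJ$ are disjoint, and consider the definable map
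$$Y^k\to H,\qquad(y_1,\ldots,y_k)\mapsto\prod_tg_ty_tg_t^{-1}.$$
The product determines every coset $y_tK$. Each coset of $K$ injects into the thin set $H/D$, so the fibres are thin. Hence $k\dim Y\leq\dim H$, so $Y$ is thin and $C_H(x_s)$ is wide.

Now intersect $D$, the groups $C_H(x_s)$, and wide subgroups stabilizing the sets $J_s$. The result is wide, and it lies in $D\cap K=1$.
\end{proof}

\begin{theorem}\label{thm-minnormal}
Let $N$ be a non-abelian minimal normal subgroup of a definable group $H$. Then $N$ and its simple factors are definable.
\begin{enumerate}
\item If $N$ is broad, then it has finitely many simple factors, and they are broad and of fixed Lie type.
\item If $N$ is thin, then $C_H(N)$ is wide.
\end{enumerate}
\end{theorem}
\begin{proof}
Definability is Fact \ref{fact-finite}(5). Let $I$ index the simple factors. For $J\subseteq I$, let $N_J$ be the product of the factors in $J$, and choose $x_J\in N$ with support $J$. Then $N_J=C_N(x_{I\setminus J}^N)$ is definable.

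(1) Corollary \ref{cor-measure}, applied to $\mu(J)=\dim N_J$, shows that $I$ is finite. So each factor $T$ is broad. If $T$ is not of fixed Lie type, it is alternating or classical of infinite degree or dimension. Take $S\leq T$ as in Fact \ref{fact-product}, with $k>\dim T$. As $S$ is $2$-generated, $D=C_T(C_T(S))$ is definable. By Fact \ref{fact-finite}(6), $T$ is a product of finitely many conjugates of the set of commutators of $D$. This set is a definable image of $(D/Z(D))^2$, so $D/Z(D)$ is broad. The $k$ commuting conjugates of $S$ give commuting conjugates $D_1,\ldots,D_k$ of $D$. The product map $\prod D_t\to T$ has kernel in $\prod Z(D_t)$. Hence $\dim T\geq k$, a contradiction.

(2) We may assume $C_H(N)=1$. Every element of $N$ has a thin class, hence a wide centralizer. The group $C_H(x_J)$ stabilizes $J$. If $x,y\in N$ project to generators of each factor, then $C_H(x,y)$ meets the kernel of $H$ on $I$ trivially. So $H$ is thin by Lemma \ref{lem-thin}.
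\end{proof}

\begin{corollary}\label{cor-component}
Let $L$ be a component of a definable group $H$, and let $E$ be the product of its conjugates. Then $L$ and $C_H(E)$ are definable. Either $C_H(E)$ is wide, or $L$ is broad, of fixed Lie type, and has finitely many conjugates.
\end{corollary}
\begin{proof}
The group $E$ is generated by one $H$-class. Its image in $H/C_H(E)$ is a non-abelian minimal normal subgroup, with trivial centralizer since $E$ is perfect. Apply Theorem \ref{thm-minnormal} to this image.
\end{proof}

\section{Pseudofinite Fields with a Dimension}\label{sec-fields}

In this section $F$ is a broad definable field. The first lemma was proved for simple theories in \cite[Section 5]{Zou}, by way of the strict order property. A dimension is enough.

\begin{lemma}\label{lem-galois}
Every definable group $B$ of automorphisms of $F$ is finite, and $|B|$ divides $\dim F$.
\end{lemma}
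\begin{proof}
The group $B$ is cyclic, generated by $\sigma$ say. Let $F_0$ be its fixed field, and let $\Tr:F\to F_0$ be the trace. The kernel of $\Tr$ is $(\sigma-1)F$, so it is definable. Take a normal basis $(\tau a)_{\tau\in B}$. The map $y\mapsto(\Tr(y\cdot\tau a))_{\tau\in B}$ is an isomorphism $F\to F_0^B$. Hence the sets
$$\supp(y)=\{\tau\in B:\Tr(y\cdot\tau a)\neq0\}$$
are uniformly definable, and every internal $J\subseteq B$ is one of them. So $F_J=\{y:\supp(y)\subseteq J\}$ is a definable subgroup of $F^+$. We have $\tau F_J=F_{\tau J}$, and $F_{J\cup J'}=F_J\oplus F_{J'}$ for disjoint $J,J'$. Apply Corollary \ref{cor-measure} to $\mu(J)=\dim F_J$.
\end{proof}

The second lemma uses random polynomials of bounded degree, as in Bukh's constructions in extremal graph theory \cite{Bu}.

\begin{lemma}\label{lem-coarse}
If $Y\subseteq F^k$ is definable and non-empty, then $\dim Y=\delta_F(Y)\cdot\dim F$.
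\end{lemma}
\begin{proof}
Put $q=|F|$, and let $l,m,d\in\N$ be positive. Choose a uniformly random polynomial map $f:F^{km}\to F^l$ of degree less than $d$. Every such map is definable, and the values of $f$ at $d$ distinct points are independent and uniform.

Suppose $l>m\delta_F(Y)$. The probability that $d$ distinct points of $Y^m$ have the same image is at most $|Y|^{md}q^{-l(d-1)}$, which is less than $1$ for large $d$. So some $f$ has finite fibres on $Y^m$, and $m\dim Y\leq l\dim F$. This proves $\dim Y\leq\delta_F(Y)\dim F$ for all $Y$.

Suppose $l<m\delta_F(Y)$, and take $d=2$. By Chebyshev's inequality, a given point of $F^l$ lies outside $f(Y^m)$ with probability at most $q^l/|Y|^m$. So for some $f$ the set $Z=F^l\setminus f(Y^m)$ has size at most $q^{2l}/|Y|^m$. Then $Z$ is empty or $\delta_F(Z)<l$. By the first part $Z$ does not have full dimension in $F^l$, so $f(Y^m)$ does. Thus $m\dim Y\geq l\dim F$, which gives the reverse inequality.
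\end{proof}

\section{Irreducible Modules}\label{sec-modules}

Throughout this section, a definable group $H$ acts definably by automorphisms on a definable abelian group $V$ of dimension $n$, and $W\leq V$ is an irreducible $H$-submodule. Thus $W$ is an internal vector space over a possibly nonstandard prime field $\F_p$. We do not know at the outset that $W$ is definable. However, $C_H(W)=C_H(Hw)$ is definable, for $0\neq w\in W$. Replacing $H$ by $H/C_H(W)$ and $V$ by $C_V(C_H(W))$ makes the action on $W$ faithful.

We say that a definable subset $Y\subseteq H$ \textsl{has a broad orbit} on $W'\leq V$ if $Yw$ is broad for some $w\in W'$.

\begin{lemma}\label{lem-pack}
Let $Y\subseteq H$ be definable, and suppose that it preserves $W'\leq V$ and has a broad orbit on $W'$.
\begin{enumerate}
\item Let $W'=\bigoplus_{i\in I}W_i$, where $Y$ preserves each $W_i$. Let $\Gamma\leq\Aut(W')$ permute the $W_i$ transitively. If $\Gamma$ is induced by a subgroup of $H$, or if $\Gamma$ commutes with $Y$, then $|I|\leq n$.
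\item If a matrix ring $M_d(\Bbbk)$ over an internal field acts unitally on $W'$ and commutes with $Y$, then $d\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Yw$ be broad, and write $w_J$ for the projection of $w$ to $\bigoplus_{i\in J}W_i$. Suppose $|I|>n$. Then $I$ has a finite partition into sets with $n+1$ disjoint translates: use Lemma \ref{lem-colour}, or singletons if $I$ is finite. The set $Yw$ lies in the sum of the sets $Yw_J$ over the parts $J$, so some $Yw_J$ is broad. Let $\gamma_0J,\ldots,\gamma_nJ$ be disjoint. Each $\gamma_s(Yw_J)$ is definable and in definable bijection with $Yw_J$. This is clear if $\gamma_s$ comes from $H$; in the other case the bijection has graph $\{(yw_J,y\gamma_sw_J):y\in Y\}$. These $n+1$ broad sets lie in independent subgroups of $V$, so their sum has dimension greater than $n$. This is absurd.

(2) Apply (1) to the images of the diagonal matrix units, with $\Gamma$ the group of permutation matrices.
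\end{proof}

Our first aim is to find a broad orbit. We need a weak form of the Liebeck--Shalev description \cite{LS} of primitive linear groups with large bases, and we include a proof.

\begin{lemma}\label{lem-dominant}
There is an absolute constant $c$ with the following property. If $P\leq\GL(U)$ is a finite irreducible primitive linear group over $\F_p$ and $|P|>|U|^c$, then $P$ has a quasisimple normal subgroup $L$ such that $C_P(L)$ has a base of size $2$.
\end{lemma}
\begin{proof}
Every normal subgroup of $P$ acts homogeneously. So a maximal abelian normal subgroup $Z$ is cyclic, of order less than $|U|$, and $P_0=C_P(Z)$ has index at most $|U|$. Let $R$ be the Fitting subgroup of $P_0$, and let $L_1,\ldots,L_t$ be the components of $P_0$. The group $N=RL_1\cdots L_t$ is normal in $P$, and $C_{P_0}(N)=Z(N)=Z$. It generates a ring $M_u(\Bbbk)$ in $\End(U)$. Thus $U$ is a $\Bbbk$-space of some dimension $v\geq u$, on which $P$ acts semilinearly. The $\Bbbk$-algebras generated by $R,L_1,\ldots,L_t$ are semisimple, commute, and generate $M_u(\Bbbk)$. So they are central simple, of degrees $u_0,\ldots,u_t$ with product $u$, and $u_j\geq2$ for $j\geq1$.

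Suppose $u_j^2>v$ for some $j\geq1$. Then $j$ is unique, so $L=L_j$ is normal in $P$. Write $U=\Bbbk^{u_j}\otimes\Bbbk^{v'}$, with $v'<u_j$. The $\Bbbk$-linear part of $C_P(L)$ lies in $1\otimes\GL_{v'}(\Bbbk)$, and a tensor $w$ of rank $v'$ has trivial stabilizer in this group. If $\lambda$ generates $\Bbbk$, then $\{w,\lambda w\}$ is a base for $C_P(L)$.

Suppose now that $u_j^2\leq v$ for all $j\geq1$. We bound $|P|$ by a fixed power of $|U|$. At most three of these $u_j$ exceed $v^{1/4}$, and $t\leq\log_2v$. So $\sum_{j\geq1}u_j^2\leq5v$ and $\prod|L_j|\leq|U|^5$. Hence $|\Aut(L_1\cdots L_t)|\leq t!\,|U|^{10}$.

Let $B$ be the second centre of $R$. By maximality, $Z(R)=Z(B)=Z$. The group $R/C_R(B)$ embeds in $\Hom(B/Z,Z)$, which has order at most $|B/Z|$. So $R=BC_R(B)$. The normal subgroup $C_R(B)/Z$ of the nilpotent group $R/Z$ meets the centre trivially, so $R=B$. Representatives for $R/Z$ are eigenvectors with distinct characters for the conjugation action of $R$ on $M_u(\Bbbk)$. Hence $|R/Z|\leq v^2$, and at most $v^{2+4\log_2v}$ automorphisms of $R$ fix $Z$ pointwise. Altogether
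$$|P|\leq|U|^{12}\,t!\,v^{2+4\log_2v}.$$
As $|U|\geq2^v$, this is at most $|U|^c$ for an absolute constant $c$.
\end{proof}

\begin{theorem}\label{thm-orbit}
If all orbits of $H$ on $W$ are thin, then $C_H(W)$ is wide.
\end{theorem}
\begin{proof}
We may assume that $H$ is faithful on $W$, and must show that $H$ is thin. Every finite subset of $W$ has a wide pointwise stabilizer. Take a system of imprimitivity $W=\bigoplus_{i\in I}W_i$ with $|I|$ maximal, possibly $|I|=1$. The stabilizer of $W_i$ induces on it an irreducible primitive group $P_i$. Let $K\leq\prod_iP_i$ be the kernel of $H$ on $I$. The stabilizer of a vector with support $J\subseteq I$ stabilizes $J$. So by Lemma \ref{lem-thin}, it suffices to find a wide subgroup meeting $K$ trivially.

If $P_1$ has a finite base, then summing bases of the $W_i$ coordinatewise gives a finite base for $K$, and we are done. Otherwise $|P_1|>|W_1|^c$ for all $c\in\N$, by Fact \ref{fact-finite}(3). Take $L_1\trianglelefteq P_1$ from Lemma \ref{lem-dominant}, let $L_i\trianglelefteq P_i$ be its conjugates, and put $C_i=C_{P_i}(L_i)$. Then $K\cap\prod C_i$ has a base of size $2$. It now suffices to find a wide subgroup whose intersection with $K$ lies in $\prod C_i$. We may assume $K\not\leq\prod C_i$. The projection of $K$ to $P_i$ is then a normal subgroup not centralizing $L_i$, so it contains $L_i$.

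Let $T=L_1/Z(L_1)$. As $|P_1|\leq|C_1||\Aut T|\leq|W_1|^2|T|^2$, we have $|T|>|W_1|^c$ for all $c\in\N$. This has two consequences. First, $T$ is not of fixed Lie type, by Fact \ref{fact-lie}(1). Second, $T$ is not a section of $C_1$, and hence not a section of $P_1/L_1$, because $\Out T$ is soluble.

Put $M=K\cap\prod L_i$. The group $K/M$ embeds in $\prod P_i/L_i$, so it has no section $T$. Therefore $M$ projects onto every $L_i$. By Scott's lemma, $M/Z(M)$ is a product of diagonal copies of $T$, and $H$ permutes them transitively. So the derived group $E=M'$ is the product of a class of components of $H$, and it projects onto every $L_i$. By Corollary \ref{cor-component}, $C_H(E)$ is wide. Its intersection with $K$ lies in $\prod C_i$.
\end{proof}

The next theorem supplies the normal subgroup that the chain conditions provide in \cite{Zou}.

\begin{theorem}\label{thm-normal}
Suppose that $H$ is broad and faithful on $W$. Then $H$ has a broad definable abelian normal subgroup, or a broad component of fixed Lie type with finitely many conjugates.
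\end{theorem}
\begin{proof}
Suppose not. Then all definable abelian normal subgroups are thin, and by Corollary \ref{cor-component} each class of components has a wide centralizer. By Theorem \ref{thm-orbit}, every wide subgroup has a broad orbit on $W$. In particular $n\geq1$.

For $N\trianglelefteq H$, Clifford's theorem shows that $W$ is a semisimple $N$-module with conjugate constituents. Let $h(N)$ be the number of homogeneous components. Let $\deg N$ be the dimension of a constituent over its endomorphism field. Then $\deg$ is monotone, $\deg N=1$ only if $N$ is abelian, and $\deg(NN')=\deg N\cdot\deg N'$ if $N$ and $N'$ commute. The two parts of Lemma \ref{lem-pack} give:
\begin{equation}\tag{$*$}
\text{if a wide subgroup centralizes $N$, then $h(N)\leq n$ and $\deg N\leq n$.}
\end{equation}

Choose a wide normal subgroup $K$ with $\deg C_H(K)$ maximal. Let $A\leq K$ be maximal among the abelian normal subgroups of $H$ in $K$ with $h(A)\leq n$. Then $A$ embeds in a product of $n$ cyclic groups, so it is generated by $n$ elements. They lie in the thin normal subgroup $Z(C_H(A))$, so $C_H(A)$ is wide. Replace $K$ by $C_K(A)$; this preserves the maximality of the degree. Now $A=Z(K)$, by $(*)$ and the maximality of $A$. In particular $A$ is definable and thin, and $A\neq K$. Let $B/A$ be a minimal normal subgroup of $H/A$ contained in $K/A$. Note that $C_H(B)$ is definable.

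\begin{claim}\label{claim}
$C_H(B)$ is wide.
\end{claim}

The claim yields a contradiction. Indeed, the wide normal subgroup $C_K(B)$ is centralized by the commuting groups $B$ and $C_H(K)$. So $\deg B=1$ by the choice of $K$. Thus $B$ is abelian, and $h(B)\leq n$ by $(*)$, contrary to the choice of $A$.

\begin{proof}[Proof of Claim \ref{claim}]
If $B/A$ is non-abelian, then $B$ is the product of $A$ and a class of components, and the claim holds. So let $B/A$ be an elementary abelian $r$-group, where the prime $r$ may be nonstandard. Then $Z(B)$ is $A$ or $B$.

Let $W_1,\ldots,W_h$ be the homogeneous components of $A$. On $W_j$ the group $A$ generates a field $\Bbbk_j$, and acts through a character $\chi_j:A\to\Bbbk_j^\times$. The group $K$ acts $\Bbbk_j$-linearly on $W_j$. It has a broad orbit on some $W_j$, and so on every $W_j$, by conjugacy.

\smallskip
\textsl{Case 1: $Z(B)=A$.} For a finite set $S\subseteq B$ and $y\in B$, put $\kappa_S(y)=([y,s])_{s\in S}$. This lies in the thin set $A^S$. If $B/A$ has finite rank, let $S$ generate $B$ modulo $A$. The fibres of $\kappa_S$ are then cosets of $A$, so every $H$-class in $B$ is thin. Thus $C_H(B)=C_H(A)\cap C_H(S)$ is wide.

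Suppose that $B/A$ has infinite rank. The alternating forms $\chi_j([\cdot,\cdot])$ on $B/A$ are conjugate, and their radicals have trivial intersection. So each has infinite rank. Choose a finite set $S\subseteq B$ containing, for every $j$, lifts of a basis of a $2n$-dimensional subspace on which the $j$th form is non-degenerate. Together with $A$, these lifts generate on $W_j$ a twisted group algebra of $(\mathbb Z/r)^{2n}$ with non-degenerate commutator form. This algebra is central simple, so it is $M_{r^n}(\Bbbk_j)$. As $r^n>n$, Lemma \ref{lem-pack}(2) shows that no definable subset of $C_K(S)$ has a broad orbit on any $W_j$, and hence on $W$.

In particular $C_K(S)$ is not wide, so some $s\in S$ has a broad class $s^H\subseteq B$. The restriction of $\kappa_S$ to $s^H$ has a broad fibre. A translate of this fibre is a broad definable set $Y\subseteq C_B(S)$. But $B$ has a base of size $3$ on $W$, by Fact \ref{fact-finite}(4). So $Y$ has a broad orbit on $W$, a contradiction.

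\smallskip
\textsl{Case 2: $B$ is abelian.} Now $B$ lies in the thin group $Z(C_H(B))$, so every element of $B$ has a wide centralizer. Apply Theorem \ref{thm-orbit} to the irreducible submodule $B/A$ of $Z(C_H(B))/A$. It shows that $K_1=C_K(B/A)$ is wide. The claim holds if $B/A$ has finite rank, and also if $K_1$ centralizes $B$. Assume neither is the case. Then $C_B(K_1)=A$.

The group $B_r=\{b\in B:b^r=1\}$ has infinite rank, while $A$ has finite rank. The maps $\beta_j(b,g)=\chi_j([b,g])$ are bimultiplicative on $B_r\times K_1$, and their values are $r$th roots of unity. Their left kernels intersect in $A\cap B_r$, so one of them, say that of $\beta_1$, has infinite codimension in $B_r$. Choose $b_1,\ldots,b_n\in B_r$ such that the characters $\beta_1(b_s,\cdot)$ of $K_1$ are independent. Then $S=\langle b_1,\ldots,b_n\rangle$ has order $r^n$, and $\Bbbk_1$ contains a primitive $r$th root of unity.

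So $W_1$ is the direct sum of the eigenspaces of $S$, indexed by $\Hom(S,\Bbbk_1^\times)$. An element $g\in K_1$ permutes them by translation by $\beta_1(\cdot,g)^{\pm1}$. Hence $K_1$ is transitive on these $r^n>n$ eigenspaces. The wide subgroup $C_{K_1}(S)$ preserves each of them, and it has a broad orbit on $W_1$. This contradicts Lemma \ref{lem-pack}(1).
\end{proof}
This completes the proof of Theorem \ref{thm-normal}.
\end{proof}

We now pass from internal modules to definable ones. The following lemma takes the place of the Indecomposability Theorem.

\begin{lemma}\label{lem-sums}
Suppose that $H$ is broad and faithful on $W$, and that $H$ is abelian or quasisimple of fixed Lie type. Then $W$ is a finite sum of orbits $Hw_1+\cdots+Hw_m$. Moreover $W$ is broad, and it has finite dimension over $\End_H(W)$.
\end{lemma}
\begin{proof}
There is $c\in\N$ such that $|(g-1)W|\geq|W|^{1/c}$ for all $1\neq g\in H$, and $|H\psi|\geq|H|^{1/c}$ for every non-trivial character $\psi$ of $W$. Indeed, non-trivial central elements act as scalars different from $1$, and Fact \ref{fact-lie}(1) gives the rest.

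Choose $w_0,\ldots,w_n\in W$ at random. For distinct tuples $(g_j),(g'_j)\in H^{n+1}$, the equation $\sum g_jw_j=\sum g'_jw_j$ holds with probability at most $|W|^{-1/c}$. If $|W|>|H|^{2c(n+1)}$, some choice therefore gives a definable injection $H^{n+1}\to V$. This is impossible, so $|W|\leq|H|^{2c(n+1)}$.

It follows that $W$ has finite dimension $d$ over $\End_H(W)$, by Fact \ref{fact-lie}(2) in the quasisimple case. A basis is a base for $H$, so $H$ embeds in $W^d$. Thus $W$ is broad once it is known to be definable.

Take $m\in\N$ with $|H|^{m/c}\geq|W|$, and choose all of $w_j\in W$ and $g_j,g'_j\in H$ at random, for $1\leq j\leq m$. By orthogonality of characters,
$$\Pr\Big(\sum g_jw_j=\sum g'_jw_j\Big)=\frac1{|W|}\sum_\psi|H\psi|^{-m}<\frac2{|W|}.$$
The same inequality holds for some fixed $w_1,\ldots,w_m$. By the Cauchy--Schwarz inequality, $S=\sum Hw_j$ then has more than $|W|/2$ elements. Hence $W=S+S$.
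\end{proof}

\begin{theorem}\label{thm-linear}
Suppose that $H$ is broad and faithful on $W$. Then $W$ is definable. There is a definable ring $\mathcal F=F_1\times\cdots\times F_k$ of endomorphisms of $W$, containing the identity, such that
\begin{enumerate}
\item $k$ is finite, each $F_j$ is a broad field, and $F_jW$ has finite dimension over $F_j$;
\item $H$ normalizes $\mathcal F$ and permutes the $F_j$ transitively;
\item $C_H(\mathcal F)$ has finite index in $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm-normal}, there is a definable $N\trianglelefteq H$ which is either broad and abelian, or the product of finitely many conjugate broad components $L_j$ of fixed Lie type. We first show that every irreducible $N$-submodule $U\leq W$ is a finite sum of $N$-orbits, is broad, and has finite dimension over $\End_N(U)$.

If $N$ is abelian, it has a regular orbit on $W$. By Lemma \ref{lem-pack}(1) it has finitely many homogeneous components. Its kernels on them are conjugate and intersect trivially. So $N/C_N(U)$ is broad, and Lemma \ref{lem-sums} applies.

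In the other case $C_W(N)=0$, so some $L_j$ acts non-trivially on $U$. For every such $j$, the module $U$ is a direct sum of non-trivial irreducible $L_j$-modules. The kernel of $L_j$ on each of them is finite, so Lemma \ref{lem-sums} applies to each. They are broad, so there are at most $n$ of them. This gives the first two assertions. The dimension of $U$ over $\End_N(U)$ is the product of the corresponding dimensions for the $L_j$, so it is finite.

Since these modules $U$ are broad, $W$ is a direct sum of at most $n$ of them. Therefore $W=Nw_1+\cdots+Nw_m$ for some $m\in\N$, and $W$ is definable. An $N$-endomorphism of $W$ sending each $w_s$ to $v_s$ has graph
$$\Big\{\Big(\sum g_sw_s,\sum g_sv_s\Big):g_1,\ldots,g_m\in N\Big\}.$$
So the ring $\End_N(W)$ and its action are definable. Let $\mathcal F$ be its centre. This is the product of the fields $\End_N(U)$, one for each homogeneous component. Each of them is broad, because the broad module $U$ has finite dimension over it. This proves (1), and (2) is Clifford's theorem. By Lemma \ref{lem-galois}, the stabilizer of $F_j$ in $H$ induces a finite group of automorphisms of $F_j$. This proves (3).
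\end{proof}

\section{Permutation Groups of Affine Type}\label{sec-affine}

From now on $(G,X)$ is pseudofinite and definably primitive, with $\dim X=n\geq1$. Every non-trivial definable normal subgroup of $G$ is transitive, since its orbits form a definable invariant partition.

\begin{theorem}\label{thm-affine}
Suppose that $G$ has a non-trivial abelian normal subgroup. Then case \textup{(a)} or \textup{(b)} of Theorem \ref{general} holds, and $\dim G\leq n^2+n$. If $n=1$, then part \textup{(1)} or \textup{(2)} of the Main Theorem holds.
\end{theorem}
\begin{proof}
For $a\neq1$ in that subgroup, $V=Z(C_G(a^G))$ is a non-trivial definable abelian normal subgroup. It is transitive, hence regular. So $G=V\rtimes H$ with $H=G_x$, and we may identify $X$ with $V$, on which $H$ acts by conjugation. The only definable $H$-submodules of $V$ are $0$ and $V$. If $H$ is thin, we are in case (a) and $\dim G=n$.

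Suppose that $H$ is broad, and let $W\leq V$ be an irreducible submodule. The definable submodule $C_V(C_H(W))$ contains $W$, so it equals $V$. Hence $H$ is faithful on $W$. By Theorem \ref{thm-linear}, $W$ is definable, so $W=V$. Identify the fields $F_j$ of that theorem with $F=F_1$ by conjugating with elements of $H$, and embed $F$ diagonally in $\mathcal F$. Then $V\cong F^d$ for some $d\in\N$, and $C_H(\mathcal F)$ acts $F$-linearly. This is case (b). As $n=d\cdot\dim F$, we get $\dim H\leq d^2\dim F\leq n^2$.

If $n=1$, then $d=\dim F=1$ and $\mathcal F=F$. By Lemma \ref{lem-galois}, $H$ induces no non-trivial automorphism of $F$. So $H$ is a broad subgroup of $\GL_1(F)=F^\times$, and $\dim G=2$.
\end{proof}

\section{Permutation Groups of Non-Affine Type}\label{sec-nonaffine}

We need three more facts about simple groups of Lie type.

\begin{fact}\label{fact-ryten}(\cite[Chapter 5]{Ry})
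The finite simple groups of a given Lie type and rank are uniformly bi-interpretable, with parameters, with their underlying fields. For the Suzuki and Ree groups one uses the corresponding difference fields. In particular, a simple group $T$ of fixed Lie type interprets its field $F$, and is definably isomorphic to its standard matrix copy over $F$.
\end{fact}

\begin{fact}\label{fact-degree}(\cite[Table 4]{GMPS})
Fix a Lie type and rank, and let $q\to\infty$. The simple group $T(q)$ has order $q^{\Delta+o(1)}$, and the least index of a proper subgroup is $q^{\rho+o(1)}$, where $\Delta$ and $\rho$ are as follows.
{\small
$$\begin{array}{c|ccccc}
T&\PSL_m&\mathrm{PSU}_m\ (m\geq3,\,m\neq4)&\mathrm{PSU}_4&\mathrm{PSp}_m\ (m\geq4)&\mathrm{P}\Omega^\epsilon_m\ (m\geq7)\\\hline
\Delta&m^2-1&m^2-1&15&m(m+1)/2&m(m-1)/2\\
\rho&m-1&2m-3&4&m-1&m-2
\end{array}$$
$$\begin{array}{c|cccccccccc}
T&G_2&F_4&E_6&E_7&E_8&{}^3D_4&{}^2E_6&{}^2B_2&{}^2G_2&{}^2F_4\\\hline
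\Delta&14&52&78&133&248&28&78&5&7&26\\
\rho&5&15&16&27&57&9&21&2&3&10
\end{array}$$}%
Thus $3\leq\Delta\leq\rho^2+2\rho$, and $\Delta=\rho^2+2\rho$ only for $\PSL_{\rho+1}$.
\end{fact}

\begin{fact}\label{fact-parabolic}
For fixed $n\geq1$ and large $q$, every proper subgroup of $\PSL_{n+1}(q)$ of index at most $q^{n+1/4}$ fixes a point or a hyperplane of $\PG_n(q)$. For $n\leq3$ this is read off from the lists of maximal subgroups in \cite[Chapter 8]{BHR}. For $n\geq4$ it follows from the orders of the geometric subgroups \cite{KL} and the bound of \cite{Li} for the other maximal subgroups.
\end{fact}

\begin{theorem}\label{thm-socle}
If $G$ has no non-trivial abelian normal subgroup, then case \textup{(c)} of Theorem \ref{general} holds.
\end{theorem}
\begin{proof}
Let $N$ be a minimal normal subgroup. It is non-abelian, so it is definable. Hence it is transitive, and therefore broad. By Theorem \ref{thm-minnormal} it is a finite product of conjugate broad simple groups of fixed Lie type. If $C_G(N)\neq1$, then $N$ and $C_G(N)$ are commuting transitive groups. So both are regular, and they are definably isomorphic. In either case $S=NC_G(N)$ is a product $T_1\times\cdots\times T_k$ as required in (c), and $C_G(S)=1$.

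To see that $G/S$ is finite, it is enough to show that $N_G(T)$ has finite image in $\Out T$ for each factor $T$. Identify $T$ with its matrix copy over $F$, by Fact \ref{fact-ryten}; then $F$ is broad. There is a definable subgroup $\{u(t):t\in F\}\cong F^+$ of $T$ on which each field automorphism $\varphi$ acts as $u(t)\mapsto u(at^\sigma)$, with $a\in F^\times$ and $\sigma\in\Aut F$. One can take a long root subgroup, or the centre of a maximal unipotent subgroup in the Suzuki and Ree cases. The homomorphism $\varphi\mapsto\sigma$ has kernel of order at most $3$.

The elements of $N_G(T)$ which act on this subgroup by a map of that form constitute a definable group. The corresponding maps $\sigma$ form a definable group $B\leq\Aut F$ (compare \cite[Section 2]{KR}). By Lemma \ref{lem-galois}, $B$ is finite. So $N_G(T)$ induces only finitely many field automorphisms of $T$. It induces all inner automorphisms, and the inner and field automorphisms generate a subgroup of finite index in $\Aut T$. The assertion follows.
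\end{proof}

\begin{lemma}\label{lem-count}
In cases \textup{(b)} and \textup{(c)}, every non-empty definable $Y\subseteq G^l\times X^m$ satisfies
$$\dim Y=\delta_F(Y)\cdot\dim F=n\cdot\delta_X(Y).$$
\end{lemma}
\begin{proof}
In both cases $G$ is the image of a definable subset of a power of $F$ under a definable map with finite fibres. So Lemma \ref{lem-coarse} gives the first equality for subsets of powers of $G$. In general, pull $Y$ back to $G^{l+m}$ using $G\to G/G_x=X$. This adds $m\dim G_x$ to the dimension and $m\delta_F(G_x)$ to $\delta_F$, so the first equality holds for $Y$. Taking $Y=X$ gives the second.
\end{proof}

\begin{theorem}\label{thm-bound}
In case \textup{(c)} we have $3\leq\dim G\leq n^2+2n$. If $\dim G=n^2+2n$, then $\dim F=1$, and up to definable isomorphism $X=\PG_n(F)$ and $\PSL_{n+1}(F)\leq G\leq\PGL_{n+1}(F)$.
\end{theorem}
\begin{proof}
Keep the notation of the proof of Theorem \ref{thm-socle}, and put $f=\dim F$ and $q=|F|$. By Lemma \ref{lem-count}, $\dim G=kf\Delta\geq3$. If $C_G(N)\neq1$, then $\dim G=2n$. So assume $S=N$. As $G=SG_x$, the group $G_x$ permutes the $T_j$ transitively, and with them the projections $R_j\leq T_j$ of $S_x$.

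If $R_j=T_j$ for all $j$, then $S_x$ is a product of diagonal subgroups. None of them is a single $T_j$, since otherwise $S_x=S$. Hence $|S_x|^2\leq|S|$, and $\dim G\leq2n$ by Lemma \ref{lem-count}.

Otherwise all $R_j$ are proper, and $|X|\geq\prod|T_j:R_j|$. By Lemma \ref{lem-count} and Fact \ref{fact-degree}, $n\geq kf\rho$ and
$$\dim G=kf\Delta\leq kf\rho^2+2kf\rho\leq n^2+2n.$$
Equality forces $k=f=1$, $\rho=n$ and $S=\PSL_{n+1}(F)$.

In that case $\delta_F(S/S_x)=n$. By Fact \ref{fact-parabolic}, $S_x$ lies in the stabilizer $P\leq S$ of a point or a hyperplane. The group $P$ is definable, and $\delta_F(P/S_x)=0$. Any other such stabilizer meets $P$ in a subgroup of index at least $q$. So $P$ is the only one containing $S_x$, and $G_x$ normalizes $P$. Now $PG_x$ is a definable subgroup which meets $S$ in $P$, so it is proper. By definable primitivity $P\leq G_x$, that is, $S_x=P$.

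Applying a duality if necessary, we identify $X$ with $\PG_n(F)$. The group $G=SG_x$ preserves the class of $P$, so $G\leq\PGaL_{n+1}(F)$. The field automorphisms involved in $G$ lie in the definable group $B$ from the proof of Theorem \ref{thm-socle}. As $\dim F=1$, Lemma \ref{lem-galois} gives $B=1$. Hence $G\leq\PGL_{n+1}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} and of the Main Theorem]
The three cases of Theorem \ref{general} come from Theorems \ref{thm-affine} and \ref{thm-socle}. The bound and the equality case come from Theorems \ref{thm-affine} and \ref{thm-bound}. Conversely, the projective groups over a field of dimension $1$ have dimension $n^2+2n$. The last assertion of Theorem \ref{general} is Lemma \ref{lem-count}.

Now let $n=1$. If $G$ has a non-trivial abelian normal subgroup, Theorem \ref{thm-affine} gives part (1) or (2) of the Main Theorem. Otherwise Theorem \ref{thm-bound} gives $\dim G=3=n^2+2n$, so $\PSL_2(F)\leq G\leq\PGL_2(F)$ acts on the projective line. Since $|\PGL_2(F):\PSL_2(F)|\leq2$, this is part (3).
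\end{proof}

\end{document}
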